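\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
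\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cmax}{\mathrm{C}^*_{\max}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Idem}{\operatorname{Idem}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title[An Oka principle for C*-covers]{An Oka principle for C*-covers of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every unital operator algebra $\A$ has the same topological invariants as its maximal $\rC^*$-cover, in the following sense. The inclusion $\A\subset\cmax(\A)$ is a homotopy equivalence on invertible matrices and on idempotent matrices of each size, and it induces a bijection on isomorphism classes of finitely generated projective modules. This is a non-commutative counterpart of the Oka--Grauert principle. The $K$-theory of $\A$ is shared by a whole family of $\rC^*$-covers, and this family has a couniversal member. As a consequence, $\A$ has a stably finite $\rC^*$-cover exactly when it is stably finite as a ring. We also show that the maximal $\rC^*$-cover of a residually finite-dimensional (RFD) operator algebra is always quasidiagonal, and we exhibit a uniform algebra with exactly one RFD $\rC^*$-cover, which is not the maximal one.
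\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A non self-adjoint operator algebra is usually studied through its $\rC^*$-covers, the $\rC^*$-algebras generated by its completely isometric copies. Adjoining adjoints can create features that the algebra itself does not have. The disc algebra $\mathrm{A}(\bbD)$, for instance, can be contracted to the scalars, so its invertible group is connected and its finitely generated projective modules are free. Its cover $\rC(\bbT)$ has invertible elements of every winding number. The Toeplitz algebra has the correct $K$-groups, but it contains new projections and a proper isometry. The universal $\rC^*$-algebra of a contraction has neither defect, because the contraction of $\mathrm{A}(\bbD)$ extends to it.

One would like to know whether some canonical cover reflects a given property for every operator algebra. The first candidate is the $\rC^*$-envelope of Arveson and Hamana \cite{Arv},\cite{Hamana}, and residual finite-dimensionality has served as the main test. The envelope of an RFD operator algebra need not be RFD \cite{CR}. Humeniuk, Ramsey and Thompson \cite{HRT} showed that passing to a least RFD cover does not repair this, since there may be none. At the other end of the lattice of covers lies Blecher's maximal cover $\cmax(\A)$ \cite{Blech}. It is RFD in many cases \cite{CDO},\cite{CR},\cite{Thompson}, but Hartz \cite{Hartz} found an RFD algebra for which it is not. These results leave open how much of $\A$ a cover can be guaranteed to reflect. In particular, they do not decide whether the maximal cover of an RFD algebra can contain a proper isometry.

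We show that the maximal cover reflects the topology of $\A$ exactly. For every unital operator algebra $\A$ and every $n\geq1$, the inclusions
\[
\GL_n(\A)\subset\GL_n(\cmax(\A))\qquad\text{and}\qquad \Idem_n(\A)\subset\Idem_n(\cmax(\A))
\]
of invertible and of idempotent matrices are homotopy equivalences. Moreover, every finitely generated projective $\cmax(\A)$-module is induced from a finitely generated projective $\A$-module, which is unique up to isomorphism (Theorem \ref{t:oka}). No separability, amenability or gauge action is assumed. It follows that $\cmax(\A)$ is stably finite precisely when $\A$ is stably finite as a ring (Theorem \ref{t:finite}). For RFD algebras a separate argument gives more: the maximal cover is quasidiagonal (Theorem \ref{t:qd}).

The model for the main theorem is the Oka--Grauert principle \cite{Grauert}, by which the holomorphic and the topological classifications of vector bundles agree on a Stein space. Here $\A$ plays the role of the holomorphic functions on the space of representations, and $\cmax(\A)$ that of the continuous ones. Three earlier results are close in spirit. Novodvorskii proved that the Gelfand transform of a commutative Banach algebra is an isomorphism in $K$-theory \cite{Nov},\cite{BH}. Bost proved an Oka principle for the analytic elements of an $\mathbb{R}^n$-action \cite{Bost}. Pimsner's theorem \cite{Pimsner} implies that the tensor algebra of a $\rC^*$-correspondence has the $K$-theory of its Toeplitz algebra. Each of these relies on commutativity or on a group action. We know of no earlier comparison that applies to arbitrary operator algebras, even at the level of $K$-theory.

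Section \ref{s:prelim} fixes notation. In Section \ref{s:her}, we consider the covers whose representations can be restricted to invariant subspaces. Unlike the RFD covers, they always have a least element (Proposition \ref{p:least}), and all of them have the $K$-theory of $\A$ (Theorem \ref{t:K}). The Oka principle is proved in Section \ref{s:oka}. Section \ref{s:finite} contains the results on finiteness, together with an example that answers the first of the two closing questions of \cite{HRT}.

The proofs in Sections \ref{s:her} and \ref{s:oka} rest on one idea. Filter a cover by the length of alternating words in $\A$ and $\A^*$. If $x$ is invertible and has length $k+1$, we find an element $y$ of length $k$ for which $\re(y^*x)$ is positive and invertible. Were there no such $y$, the Hahn--Banach theorem would produce a representation having a compression in which $x$ has a kernel. The segment from $x$ to $y$ consists of invertible elements, so finitely many segments lead from $x$ into $\A$. The compressions are taken alternately to invariant and to coinvariant subspaces, which is why the maximal cover is needed for the unstable statement.

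\section{Preliminaries}\label{s:prelim}

Unless we say otherwise, an \textbf{operator algebra} is a norm-closed subalgebra of some $B(\cH)$ that contains the identity. A \textbf{representation} is a unital completely contractive homomorphism into some $B(\cH)$, and $*$-representations are also unital. Our general reference is \cite{BLM}.

A \textbf{C*-cover} of $\A$ is a $\rC^*$-algebra $\cC$ together with a unital completely isometric homomorphism $\A\to\cC$ whose range generates $\cC$. We suppress the embedding and write $\A\subset\cC$. A cover \textbf{dominates} another if it maps onto it by a $*$-homomorphism fixing $\A$. Covers that dominate each other are identified, and the result is a complete lattice \cite{HR}. Its least element is the $\rC^*$-envelope. Its greatest element $\cmax(\A)$ is characterized by the property that every representation of $\A$ extends to a $*$-representation of it. The meet of a family of covers $\cmax(\A)/\J_i$ is
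\begin{equation}\label{eq:meet}
\cmax(\A)\Big/\,\ol{\textstyle\sum_i\J_i}.
\end{equation}
The algebra $\A$ is \textbf{residually finite-dimensional} if it has a cover whose finite-dimensional $*$-representations separate points.

Let $\R$ be a unital Banach algebra. We write $\GL_n(\R)$ and $\Idem_n(\R)$ for the invertible and the idempotent elements of $M_n(\R)$, with the norm topology. The monoid of isomorphism classes of finitely generated projective right $\R$-modules is $V(\R)$. Its Grothendieck group is $K_0(\R)$, and $K_1(\R)=\varinjlim\pi_0(\GL_n(\R))$. Bott periodicity \cite[Section 9]{Bla} gives a natural isomorphism
\begin{equation}\label{eq:bott}
K_1(\rC(\bbT,\R))\simeq K_1(\R)\oplus K_0(\R).
\end{equation}

Idempotents of $\A$ need not be self-adjoint, so we record a few facts about an idempotent $e$ in a $\rC^*$-algebra $\cC$. The spectrum of $e^*e$ lies in $\{0\}\cup[1,\infty)$. Hence the support projection $q$ of $e^*e$ belongs to $\cC$, and
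\[
eq=e,\qquad q\leq e^*e\leq\|e\|^2q .
\]
For a self-adjoint $c\in q\cC q$, we write $c\gg_e0$ if $c\geq\varepsilon e^*e$ for some $\varepsilon>0$. Equivalently, $c$ is positive and invertible in $q\cC q$. For $u,v\in\cC e$ we have $u^*v\in q\cC q$, and
\begin{equation}\label{eq:cs}
\re(u^*v)\gg_e0\quad\Longrightarrow\quad u^*u\gg_e0\ \text{ and }\ v^*v\gg_e0 .
\end{equation}
Indeed, in a faithful $*$-representation, $\varepsilon\|e\xi\|^2\leq\|u\xi\|\|v\xi\|\leq\|u\|\|e\xi\|\|v\xi\|$ for every vector $\xi$, and the hypothesis is symmetric in $u$ and $v$. We also recall that an element whose real part is positive and invertible is itself invertible.

\section{The K-theory of hereditary C*-covers}\label{s:her}

The following condition is modelled on Agler's families of operators \cite{Agler}.

\begin{definition}
A cover $\cC$ of $\A$ is \textbf{hereditary} if, for every $*$-representation $\pi$ of $\cC$ and every closed subspace $\M$ invariant under $\pi(\A)$, the representation $a\mapsto\pi(a)|_\M$ of $\A$ extends to a $*$-representation $\pi_\M$ of $\cC$ on $\M$. It is \textbf{cohereditary} if it is hereditary as a cover of $\A^*$.
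\end{definition}

In either case, $\pi_\M$ is determined by
\begin{equation}\label{eq:compress}
\pi_\M(a)=P_\M\pi(a)|_\M,\qquad a\in\A\cup\A^* .
\end{equation}
By its universal property, $\cmax(\A)$ is both hereditary and cohereditary.

\begin{proposition}\label{p:least}
The meet of any family of hereditary covers is hereditary. In particular, every operator algebra has a least hereditary cover.
\end{proposition}

\begin{proof}
By \eqref{eq:meet}, a representation of $\A$ extends to a $*$-representation of the meet if and only if it extends to one of each member of the family. The latter condition passes to restrictions to invariant subspaces.
\end{proof}

\begin{lemma}\label{l:tensor}
Let $Z$ be a compact Hausdorff space and let $n\geq1$. If $\cC$ is a hereditary cover of $\A$, then $\rC(Z,M_n(\cC))$ is a hereditary cover of $\rC(Z,M_n(\A))$. The same holds for cohereditary covers.
\end{lemma}

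\begin{proof}
Put $\D=\rC(Z,M_n)$. The two algebras in question are $\cC\otimes\D$ and the closure of the algebraic tensor product $\A\odot\D$. Since $\D$ is nuclear, $*$-representations of $\cC\otimes\D$ correspond to commuting pairs $(\pi,\theta)$ of $*$-representations of $\cC$ and $\D$. A subspace $\M$ that is invariant for $\A\odot\D$ is invariant for $\pi(\A)$ and reducing for $\theta(\D)$. The self-adjoint algebra $\theta(\D)|_\M$ commutes with $\pi_\M(\A)$, and hence with $\pi_\M(\cC)$. The pair $(\pi_\M,\theta|_\M)$ gives the required extension. For the last assertion, replace $\A$ by $\A^*$.
\end{proof}

\subsection{Two separation arguments}

The first lemma is an abstract form of the Toeplitz corona theorem.

\begin{lemma}\label{l:corona}
Let $\cC$ be a cover of $\A$.
\begin{enumerate}
\item Suppose that $\cC$ is cohereditary. If $e\in\A$ is an idempotent and $x\in\A e$ satisfies $x^*x\gg_e0$, then $e\in\A x$.
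\item Suppose that $\cC$ is hereditary. Then $M_n(\A)\cap\GL_n(\cC)=\GL_n(\A)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to show that $e\in\ol{\A x}$. For then $\|e-ebx\|<1$ for some $b\in\A$, so that $ebx$ is invertible in $e\A e$.

If $e\notin\ol{\A x}$, then some bounded functional on $\cC$ vanishes on $\A x$ but not at $e$. Write it as $\langle\pi(\cdot)\xi,\eta\rangle$ for a $*$-representation $\pi$. The subspace $\N=\ol{\pi(\A x)\xi}$ is invariant for $\pi(\A)$. It contains $\pi(x)\xi$ but not $\pi(e)\xi$. Put $\M=\N^\perp$. Then $\pi_\M(a)P_\M=P_\M\pi(a)$ for $a\in\A$, and so
\[
\pi_\M(x)P_\M\xi=0,\qquad \pi_\M(e)P_\M\xi\neq0 .
\]
As $\pi_\M$ is a $*$-representation of $\cC$, this contradicts $x^*x\gg_e0$.

(2) By Lemma \ref{l:tensor} we may take $n=1$. If $a\in\A$ is invertible in $\cC$, apply (1) to the algebra $\A^*$ with $e=1$ and $x=a^*$. We obtain $1\in a\A$, so $a^{-1}\in\A$.
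\end{proof}

Given a cover $\cC$, define linear subspaces $\W_0=\bbC1$ and
\[
\W_k=\begin{cases}\spn(\A\,\W_{k-1}),& k\text{ odd},\\ \spn(\A^*\,\W_{k-1}),& k\text{ even},\end{cases}\qquad k\geq1.
\]
Thus $\W_1=\A$, $\W_2=\spn(\A^*\A)$, $\W_3=\spn(\A\A^*\A)$, and so on. These spaces increase, and their union is dense in $\cC$. For $k\geq1$, the space $\W_k$ is a right $\A$-module. It is a left $\A$-module when $k$ is odd, and a left $\A^*$-module when $k$ is even.

The next lemma is the main tool of the paper. Its first case, $k=1$ and $e=1$, is an analogue of the Widom--Devinatz criterion for the invertibility of a Toeplitz operator \cite{Widom},\cite{Dev}; see also \cite{NY} for uniform algebras. A compression that preserves the action of finitely many words on a vector is also used in \cite[Theorem 5.1]{CR}, for a different purpose.

\begin{lemma}\label{l:shorten}
Let $k\geq1$, and let $\cC$ be a cover of $\A$ that is hereditary if $k$ is odd and cohereditary if $k$ is even. Let $e\in\A$ be an idempotent. If $x\in\W_{k+1}$ satisfies $x=xe$ and $x^*x\gg_e0$, then there is $y\in\W_k$ such that $y=ye$ and
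\[
\re(y^*x)\gg_e0 .
\]
\end{lemma}

\begin{proof}
We may assume that $e\neq0$. Let $q$ be the support projection of $e^*e$, and suppose that the conclusion fails. Since $\W_ke\subset\W_k$, the real subspace
\[
\{\re((we)^*x):w\in\W_k\}
\]
of the self-adjoint part of $q\cC q$ misses the open convex cone of positive invertible elements. By the Hahn--Banach theorem, some state $\omega$ of $q\cC q$ vanishes on this subspace. Replacing $w$ by $iw$ shows that $\omega((we)^*x)=0$ for all $w\in\W_k$.

Let $(\pi,\xi_0)$ be the GNS representation of the state $c\mapsto\omega(qcq)$ of $\cC$, and put $\xi=\pi(e)\xi_0$. Then $\|\xi\|^2=\omega(e^*e)\geq1$, and
\begin{equation}\label{eq:orth}
\langle\pi(x)\xi,\pi(w)\xi\rangle=\omega((we)^*x)=0,\qquad w\in\W_k .
\end{equation}
The subspace $\M=\ol{\pi(\W_k)\xi}$ contains $\xi$. It is invariant for $\pi(\A)$ if $k$ is odd, and for $\pi(\A^*)$ if $k$ is even. In both cases the $*$-representation $\pi_\M$ exists. We claim that
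\begin{equation}\label{eq:words}
\pi_\M(w)\xi=P_\M\pi(w)\xi,\qquad w\in\W_j,\quad 0\leq j\leq k+1 .
\end{equation}
This is clear for $j=0$. Suppose that it holds for some $j\leq k$, and let $w\in\W_j$. As $\pi(w)\xi\in\M$, we have $\pi_\M(w)\xi=\pi(w)\xi$. Then \eqref{eq:compress} gives $\pi_\M(aw)\xi=P_\M\pi(aw)\xi$ for every $a\in\A\cup\A^*$, which proves the claim for $j+1$.

By \eqref{eq:orth} and \eqref{eq:words}, we have $\pi_\M(x)\xi=P_\M\pi(x)\xi=0$. On the other hand, $\pi_\M(e)\xi=P_\M\pi(e)\xi=\xi\neq0$. This contradicts $x^*x\gg_e0$.
\end{proof}

\subsection{The stable comparison}

If a cover is only hereditary, then Lemma \ref{l:shorten} cannot be iterated. In $K$-theory, however, words can be shortened by enlarging matrices. This is the linearization trick of Higman \cite{Higman}, familiar from the Atiyah--Bott proof of periodicity \cite{AB}.

\begin{lemma}\label{l:linear}
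Let $Y$ be a linear subspace of a unital algebra $\R$, and let $\langle Y\rangle$ be the span of all non-empty products of elements of $Y$. Suppose that $x_0\in M_n(\R)$ and $x\in x_0+M_n(\langle Y\rangle)$. Then there are $N\geq n$ and $E,F\in M_N(\R)$, both products of elementary matrices with off-diagonal entries in $\langle Y\rangle$, such that
\[
E(x\oplus1_{N-n})F\in(x_0\oplus1_{N-n})+M_N(Y).
\]
\end{lemma}

\begin{proof}
Write $x-x_0$ as a finite sum of matrices, each having a single non-zero entry $s_1\cdots s_\ell$ with $s_i\in Y$. We use induction on the sum of the numbers $\ell-1$. If some term has $\ell\geq2$, write it as $bc$, where $b$ is a column with single non-zero entry $s_1$ and $c$ is a row with single non-zero entry $s_2\cdots s_\ell$. Then
\[
\begin{bmatrix}1_n&b\\0&1\end{bmatrix}
\begin{bmatrix}x&0\\0&1\end{bmatrix}
\begin{bmatrix}1_n&0\\-c&1\end{bmatrix}
=\begin{bmatrix}x-bc&b\\-c&1\end{bmatrix}.
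\]
Relative to $x_0\oplus1$, the right side has a decomposition for which the sum is smaller by one.
\end{proof}

\begin{theorem}\label{t:K}
Let $\cC$ be a hereditary cover of an operator algebra $\A$. Then the inclusion induces isomorphisms $K_0(\A)\simeq K_0(\cC)$ and $K_1(\A)\simeq K_1(\cC)$.
\end{theorem}

\begin{proof}
It suffices to treat $K_1$ for all hereditary covers. The statement for $K_0$ then follows from \eqref{eq:bott} and Lemma \ref{l:tensor}. We use the following observation twice. If $u$ is invertible and $\re(y^*u)\gg_10$, then $y$ is invertible, and so is every $w$ on the segment from $u$ to $y$, because $\re(y^*w)\gg_10$.

\emph{Surjectivity.} Let $Y=\A+\A^*$. Every class in $K_1(\cC)$ is represented by an invertible matrix over the dense subalgebra $\langle Y\rangle$. Elementary matrices are connected to the identity, so by Lemma \ref{l:linear} with $x_0=0$ the class is also represented by an invertible $u\in M_N(\A)+M_N(\A)^*$. Apply Lemma \ref{l:shorten} to $M_N(\A)\subset M_N(\cC)$ with $k=1$ and $e=1$. It gives $y\in M_N(\A)$ with $\re(y^*u)\gg_10$. Thus $y$ is connected to $u$ in $\GL_N(\cC)$, and $y\in\GL_N(\A)$ by Lemma \ref{l:corona}(2).

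\emph{Injectivity.} Let $a\in\GL_n(\A)$ be trivial in $K_1(\cC)$. After increasing $n$, there is a path $x:[0,1]\to\GL_n(\cC)$ from $1$ to $a$. Put $\wh\A=\rC([0,1],\A)$ and $x_0(t)=(1-t)1+ta$. Let $Y$ consist of the functions in $\wh\A+\wh\A^*$ that vanish at $0$ and $1$. Every non-negative function in $\rC_0((0,1))$ has roots of all orders, so $\langle Y\rangle$ is dense in $\rC_0((0,1),\cC)$. After a small perturbation of the path, we may therefore assume that $x\in x_0+M_n(\langle Y\rangle)$.

Lemma \ref{l:linear} now gives a path of invertible matrices $u\in M_N(\wh\A)+M_N(\wh\A)^*$. The factors $E$ and $F$ equal the identity at both endpoints, so $u(0)=1$ and $u(1)=a\oplus1$. By Lemmas \ref{l:tensor} and \ref{l:shorten}, there is $y\in M_N(\wh\A)$ with $\re(y^*u)\gg_10$. Follow the segment from $u(0)$ to $y(0)$, then the path $y$, and then the segment from $y(1)$ to $u(1)$. This path lies in $M_N(\A)\cap\GL_N(\cC)=\GL_N(\A)$. Hence $a$ is trivial in $K_1(\A)$.
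\end{proof}

\begin{example}\label{e:toeplitz}
Let $X$ be a $\rC^*$-correspondence over a unital $\rC^*$-algebra $\D$, with unital left action. Isometric representations of $X$ restrict to isometric representations on invariant subspaces. Hence the Toeplitz algebra $\T_X$ is a hereditary cover of the tensor algebra $\T_X^+$. Scaling $X$ contracts $\T_X^+$ to $\D$, so in this case Theorem \ref{t:K} recovers Pimsner's isomorphism $K_*(\D)\simeq K_*(\T_X)$ \cite{Pimsner}.

For the disc algebra, the least hereditary cover is the $\rC^*$-algebra $\rC^*(S)$ of the unilateral shift. Indeed, the bilateral shift defines a $*$-representation of every cover, and $S$ is a restriction of it. For the non-commutative disc algebra $\A_d$ with $2\leq d<\infty$, the least hereditary cover is the Cuntz--Toeplitz algebra. The only smaller cover is $\cO_d$, which Theorem \ref{t:K} excludes because $K_0(\cO_d)$ is finite.
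\end{example}

\section{The Oka principle for the maximal C*-cover}\label{s:oka}

The cover $\rC^*(S)$ shows that a hereditary cover may have projective modules that are not induced from $\A$. We now prove that this cannot happen for the maximal cover.

Invertible elements and projective modules can be treated together by means of split injections. For idempotents $e,f$ in a unital Banach algebra $\R$, let
\begin{align*}
\Mon_\R(e,f)&=\{x\in f\R e: zx=e\text{ for some }z\in e\R f\},\\
\Iso_\R(e,f)&=\{x\in f\R e: zx=e\text{ and }xz=f\text{ for some }z\in e\R f\}.
\end{align*}
These are the split injections and the isomorphisms from $e\R$ to $f\R$. In a $\rC^*$-algebra $\cC$, we have
\begin{equation}\label{eq:mon}
\Mon_\cC(e,f)=\{x\in f\cC e:x^*x\gg_e0\}.
\end{equation}
Indeed, $zx=e$ gives $e^*e\leq\|z\|^2x^*x$. Conversely, one may take $z=e(x^*x)^{-1}x^*f$, with the inverse computed in $q\cC q$. In particular, $\Mon_\cC(e,f)$ is open in $f\cC e$.

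For $x\in\Mon_\cC(e,f)$, the element $r(x)=x(x^*x)^{-1}x^*$ is the projection with $r(x)\cC=x\cC$. If $p$ is the projection with $p\cC=f\cC$, then the \textbf{cokernel} $f\cC/x\cC$ is isomorphic to $(p-r(x))\cC$. Since $r(x)$ depends continuously on $x$, the isomorphism class of the cokernel is constant on each path component of $\Mon_\cC(e,f)$.

\begin{lemma}\label{l:twostep}
Let $\cC$ be a hereditary and cohereditary cover of $\A$, let $e,f\in\A$ be idempotents, and let $k\geq1$ be odd. For every $x\in\W_{k+2}\cap\Mon_\cC(e,f)$, there is $z\in\W_k$ such that the segment from $x$ to $z$ lies in $\Mon_\cC(e,f)$.
\end{lemma}

\begin{proof}
Lemma \ref{l:shorten} gives $y=ye\in\W_{k+1}$ with $\re(y^*x)\gg_e0$. The space $\W_{k+1}$ is a left $\A^*$-module and $(f^*y)^*x=y^*x$. Replacing $y$ by $f^*y$, we may thus assume that $y=f^*y$.

By \eqref{eq:cs} we have $y^*y\gg_e0$, so a second application of Lemma \ref{l:shorten} gives $z=ze\in\W_k$ with $\re(z^*y)\gg_e0$. The space $\W_k$ is a left $\A$-module and $(fz)^*y=z^*y$, so we may assume that $z=fz$.

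Both $x$ and $z$ now belong to the convex set $\{w\in f\cC e:\re(y^*w)\gg_e0\}$. By \eqref{eq:cs} and \eqref{eq:mon}, this set is contained in $\Mon_\cC(e,f)$.
\end{proof}

\begin{proposition}\label{p:mon}
Let $\cC$ be a hereditary and cohereditary cover of $\A$, and let $e,f\in\A$ be idempotents. Then the inclusions
\[
\Mon_\A(e,f)\subset\Mon_\cC(e,f)\qquad\text{and}\qquad\Iso_\A(e,f)\subset\Iso_\cC(e,f)
\]
are weak homotopy equivalences.
\end{proposition}

\begin{proof}
If $x\in\A\cap\Mon_\cC(e,f)$, then Lemma \ref{l:corona}(1) gives $b\in\A$ with $bx=e$, and then $(ebf)x=e$. Therefore
\begin{equation}\label{eq:intersect}
\A\cap\Mon_\cC(e,f)=\Mon_\A(e,f).
\end{equation}
Let $Z$ be a closed Euclidean ball of dimension $m\geq0$, with $\partial Z=\varnothing$ if $m=0$. Let $x:Z\to\Mon_\cC(e,f)$ be continuous with $x(\partial Z)\subset\A$. In view of \eqref{eq:intersect}, the first assertion follows once we show that $x$ is homotopic in $\Mon_\cC(e,f)$, relative to $\partial Z$, to a map with values in $\A$.

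Put $\wh\A=\rC(Z,\A)$ and $\wh\cC=\rC(Z,\cC)$. This cover is hereditary and cohereditary by Lemma \ref{l:tensor}. Let $\wh\W_k$ denote its filtration, and regard $e$ and $f$ as constant functions. By \eqref{eq:mon} and compactness, $\Mon_{\wh\cC}(e,f)$ is the set of all continuous maps $Z\to\Mon_\cC(e,f)$. Call such a map \emph{admissible} if it takes values in $\A$ on a neighbourhood of $\partial Z$. After collapsing a collar radially onto $\partial Z$, we may assume that $x$ is admissible.

We claim the following. Suppose that $x$ is admissible, that $w\in\wh\W_k$ for some $k\geq1$, and that the segment from $x$ to $w$ lies in $\Mon_{\wh\cC}(e,f)$. Then $x$ is homotopic relative to $\partial Z$ to an admissible element of $\wh\W_k$. To see this, choose a continuous $\varphi:Z\to[0,1]$ that equals $1$ near $\partial Z$ and is supported in the set where $x$ takes values in $\A$. Then $\varphi x\in\wh\A$, and so
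\[
x'=\varphi x+(1-\varphi)w\in\wh\W_k .
\]
Each $x'(t)$ lies on the segment from $x(t)$ to $w(t)$, and $x'=x$ near $\partial Z$. Thus $x'$ is admissible, and the linear homotopy from $x$ to $x'$ proves the claim.

For odd $k$ we have $f\wh\W_ke\subset\wh\W_k$, and the union of these spaces is dense in $f\wh\cC e$. Since $\Mon_{\wh\cC}(e,f)$ is open in $f\wh\cC e$, the claim allows us to assume that $x$ is an admissible element of $\wh\W_k$ for some odd $k$. As long as $k\geq3$, Lemma \ref{l:twostep} and the claim allow us to replace $k$ by $k-2$. After finitely many steps we reach an element of $\wh\W_1=\wh\A$, as required.

Finally, $\Iso_\cC(e,f)$ consists of the split injections with zero cokernel, so it is a union of path components of $\Mon_\cC(e,f)$. Its intersection with $\Mon_\A(e,f)$ is $\Iso_\A(e,f)$, because a left inverse of an isomorphism is its inverse. The second assertion therefore follows from the first.
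\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:oka}
For every operator algebra $\A$ and every $n\geq1$, the following hold.
\begin{enumerate}
\item The inclusion $\GL_n(\A)\subset\GL_n(\cmax(\A))$ is a homotopy equivalence.
\item The induced map $V(\A)\to V(\cmax(\A))$ is an isomorphism of monoids.
\item The inclusion $\Idem_n(\A)\subset\Idem_n(\cmax(\A))$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\B=\cmax(\A)$. By Lemma \ref{l:tensor}, Proposition \ref{p:mon} applies to $M_N(\A)\subset M_N(\B)$ for every $N$. The spaces in (1) are open subsets of Banach spaces, and those in (3) are retracts of such sets by the holomorphic functional calculus. They are therefore absolute neighbourhood retracts, and a weak homotopy equivalence between them is a homotopy equivalence \cite{Palais}.

(1) This is Proposition \ref{p:mon} for $\Iso(1_n,1_n)$.

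(2) Let $e,f\in M_N(\A)$ be idempotents with $e\B^N\simeq f\B^N$. Then $\Iso_{M_N(\B)}(e,f)$ is non-empty. By Proposition \ref{p:mon}, so is $\Iso_{M_N(\A)}(e,f)$. This proves injectivity.

Let $P$ be a finitely generated projective $\B$-module. By Theorem \ref{t:K}, its class in $K_0(\B)$ is a difference of classes of idempotents over $\A$. Adding the same free module to both, we obtain idempotents $e,f\in M_N(\A)$ with
\[
e\B^N\oplus P\simeq f\B^N .
\]
Thus $P$ is isomorphic to the cokernel of a map $e\B^N\to f\B^N$ belonging to $\Mon_{M_N(\B)}(e,f)$. By Proposition \ref{p:mon}, the path component of this map contains some $x\in\Mon_{M_N(\A)}(e,f)$, and the cokernel of $x$ over $\B$ is again isomorphic to $P$. Choose $z\in eM_N(\A)f$ with $zx=e$. Then $g=f-xz$ is an idempotent in $M_N(\A)$, and $g\B^N\simeq f\B^N/x\B^N\simeq P$. This proves surjectivity.

(3) Let $\R$ be $\A$ or $\B$, and let $\GL_n(\R)$ act on $\Idem_n(\R)$ by conjugation. Sending $e$ to the classes of $e\R^n$ and $(1-e)\R^n$ identifies the orbits with the pairs $(\alpha,\beta)$ in $V(\R)$ such that $\alpha+\beta=[\R^n]$. By (2), the inclusion induces a bijection between the orbits for $\A$ and those for $\B$.

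If $f$ is an idempotent close to $e$, then $u=fe+(1-f)(1-e)$ is invertible and $ueu^{-1}=f$. Hence the orbits are open, and $u\mapsto ueu^{-1}$ is a principal bundle over the orbit of $e$. Its total space is $\GL_n(\R)$ and its structure group is
\[
\Iso_{M_n(\R)}(e,e)\times\Iso_{M_n(\R)}(1-e,1-e).
\]
For $e\in\Idem_n(\A)$, the inclusion $\A\subset\B$ gives a map between these bundles. By Proposition \ref{p:mon}, it is a weak homotopy equivalence on total spaces and on structure groups. The long exact homotopy sequences show that it is one on the orbits as well.
\end{proof}

Part (2) of the next result is a non-commutative form of the Shilov idempotent theorem.

\begin{corollary}\label{c:proj}
Let $\A$ be an operator algebra.
\begin{enumerate}
\item Every projection in $M_n(\cmax(\A))$ is similar to an idempotent in $M_n(\A)$.
\item Every central projection of $\cmax(\A)$ belongs to $\A$.
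\item If $\J$ is the kernel of the map from $\cmax(\A)$ onto the $\rC^*$-envelope, then $M_n(\J)$ contains no non-zero projection.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) was shown in the proof of Theorem \ref{t:oka}(3), and (2) follows at once. For (3), a projection in $M_n(\J)$ is similar to an element of $M_n(\A)\cap M_n(\J)=\{0\}$.
\end{proof}

These results compute invariants of universal $\rC^*$-algebras from those of a much simpler Banach algebra.

\begin{corollary}\label{c:comm}
Let $\A$ be a commutative operator algebra with maximal ideal space $X$. Then $K_*(\cC)\simeq K^*(X)$ for every hereditary cover $\cC$. If $X$ is connected, then $\cmax(\A)$ has no projections other than $0$ and $1$.
\end{corollary}

\begin{proof}
The first statement combines Theorem \ref{t:K} with Novodvorskii's isomorphism $K_*(\A)\simeq K^*(X)$ \cite{Nov},\cite{BH}. If $X$ is connected, then the only idempotents in $\A$ are $0$ and $1$, and Corollary \ref{c:proj}(1) applies.
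\end{proof}

\begin{example}
Let $X\subset\bbC$ be non-empty and compact. The universal $\rC^*$-algebra of an operator having $X$ as a spectral set is the maximal cover of the closure of the rational functions of that operator. This subalgebra has maximal ideal space $X$. Hence the universal $\rC^*$-algebra has $K$-theory $K^*(X)$, with no regularity assumption on $X$.

Similarly, fix $r\geq1$ and consider the universal $\rC^*$-algebra generated by commuting invertible elements $T_1,\ldots,T_d$ with $\|T_i^{\pm1}\|\leq r$. It is the maximal cover of the algebra generated by the $T_i^{\pm1}$, whose maximal ideal space is a product of $d$ annuli. It therefore has no non-trivial projections, and both of its $K$-groups are $\bbZ^{2^{d-1}}$. The $K$-groups do not change if the $T_i$ are also required to be hyponormal, since this condition passes to invariant subspaces.
\end{example}

\begin{remark}
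The maximal cover commutes with unitization \cite[2.4.3]{BLM}, so $K_*(\A)\simeq K_*(\cmax(\A))$ for non-unital operator algebras too. Information can also be carried from the self-adjoint side to the non self-adjoint one. For example, Katsoulis and Ramsey \cite{KR} proved that full crossed products satisfy $\cmax(\A\rtimes_\alpha G)\simeq\cmax(\A)\rtimes_\alpha G$. It follows that $K_*(\A\rtimes_\alpha G)\simeq K_*(\cmax(\A)\rtimes_\alpha G)$.
\end{remark}

\section{Finiteness and residual finite-dimensionality}\label{s:finite}

We return to the problem of finding a canonical cover that reflects the finiteness of $\A$. A unital ring $\R$ is \textbf{stably finite} if $xy=1$ implies $yx=1$ for all square matrices $x,y$ over $\R$. By polar decomposition, this is the usual notion when $\R$ is a $\rC^*$-algebra. Commutative operator algebras and RFD operator algebras are stably finite, although their envelopes need not be, as $\A_d\subset\cO_d$ shows.

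\begin{theorem}\label{t:finite}
For an operator algebra $\A$, the following are equivalent.
\begin{enumerate}
\item The ring $\A$ is stably finite.
\item Some $\rC^*$-cover of $\A$ is stably finite.
\item The $\rC^*$-algebra $\cmax(\A)$ is stably finite.
\end{enumerate}
Moreover, every stably finite cover dominates one that is minimal among the stably finite covers.
\end{theorem}

\begin{proof}
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. A ring $\R$ is stably finite if and only if $[\R^n]+\alpha=[\R^n]$ forces $\alpha=0$ in $V(\R)$, for every $n$. Hence (1)$\Rightarrow$(3) by Theorem \ref{t:oka}(2).

For the last assertion, by Zorn's lemma it suffices to show that the meet of a chain of stably finite covers $\cmax(\A)/\J_i$ is stably finite. Let $v$ be an isometry in a matrix algebra over the meet, and lift it to a matrix $x$ over $\cmax(\A)$. By \eqref{eq:meet}, the norm of $1-x^*x$ modulo some $\J_i$ is less than $1$. Modulo this ideal, $x$ is left invertible and hence invertible. Therefore $v$ is unitary.
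\end{proof}

The last argument has no counterpart for RFD covers, since a chain of them can have a meet that is not RFD \cite[Section 4]{HRT}.

When $\A$ is RFD, stable finiteness can be improved to a finite-dimensional approximation property. A unital $\rC^*$-algebra is \textbf{quasidiagonal} if it admits a net of unital completely positive maps into matrix algebras that is asymptotically multiplicative and asymptotically isometric. We use Voiculescu's homotopy theorem \cite{Voic} in the form given in \cite[Proposition 7.3.5]{BO}: if two $*$-homomorphisms defined on $\B$ are joined by a point-norm continuous path of $*$-homomorphisms, one of them is injective, and the other has quasidiagonal range, then $\B$ is quasidiagonal. Separability plays no role here, since quasidiagonality can be tested on separable subalgebras. The path comes from Sarason's lemma and a rescaling of triangular matrices. Such tools are also used in the dichotomy theorem of Humeniuk, Ramsey and Scherer \cite{HRS}.

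\begin{theorem}\label{t:qd}
If an operator algebra $\A$ has a quasidiagonal $\rC^*$-cover, then $\cmax(\A)$ is quasidiagonal. In particular, the maximal cover of every RFD operator algebra is quasidiagonal.
\end{theorem}

\begin{proof}
Let $\cC$ be a quasidiagonal cover, and let $\pi$ be a faithful $*$-representation of $\cmax(\A)$ on $\cH$. By the theorems of Arveson and Stinespring, there is a $*$-representation $\sigma$ of $\cC$ on a space $\K\supset\cH$ such that $\pi(a)=P_\cH\sigma(a)|_\cH$ for $a\in\A$. After adding a direct summand, we may assume that $\sigma$ is faithful. Since $\pi|_\A$ is multiplicative, Sarason's lemma \cite{Sarason} gives a decomposition $\K=\K_1\oplus\cH\oplus\K_3$ in which each $\sigma(a)=[\sigma_{ij}(a)]$, $a\in\A$, is upper triangular. For $|\lambda|\leq1$, put
\[
\rho_\lambda(a)=\begin{bmatrix}\sigma_{11}(a)&\lambda\sigma_{12}(a)&\lambda^2\sigma_{13}(a)\\0&\pi(a)&\lambda\sigma_{23}(a)\\0&0&\sigma_{33}(a)\end{bmatrix},\qquad a\in\A .
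\]
For $\lambda\neq0$, this is the conjugate of $\sigma(a)$ by $\operatorname{diag}(\lambda^2,\lambda,1)$. Hence $\rho_\lambda$ is a unital homomorphism, and by continuity so is $\rho_0$. The map $\rho_\lambda$ is completely contractive when $|\lambda|=1$, and thus for all $|\lambda|\leq1$ by the maximum principle.

Extend each $\rho_\lambda$ to a $*$-representation of $\cmax(\A)$. The function $\lambda\mapsto\rho_\lambda(b)$ is norm continuous for $b\in\bigcup_k\W_k$, and hence for all $b$. The $*$-representation $\rho_0$ contains $\pi$ as a direct summand, so it is injective. The range of $\rho_1$ is $\sigma(\cC)\simeq\cC$. Voiculescu's theorem shows that $\cmax(\A)$ is quasidiagonal. The last assertion holds because RFD $\rC^*$-algebras are quasidiagonal.
\end{proof}

By Hartz's example \cite{Hartz}, the conclusion of Theorem \ref{t:qd} cannot be strengthened to residual finite-dimensionality. We close by showing that this is so even for uniform algebras. In \cite[Section 5]{HRT}, it is asked whether the RFD covers of an RFD algebra can form a complete lattice when not every cover is RFD. The same example gives a positive answer.

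\begin{proposition}\label{p:cole}
There is a uniform algebra $\A\subset\rC(X)$ such that $\rC(X)$ is the only RFD cover of $\A$, while $\cmax(\A)$ is not RFD.
\end{proposition}

\begin{proof}
Cole constructed a uniform algebra $\A\neq\rC(X)$ on a compact metric space $X$ such that $X$ is the maximal ideal space of $\A$ and every point of $X$ is a peak point \cite{Cole},\cite[Appendix]{Browder}. In particular, $\rC(X)$ is the envelope of $\A$.

Let $\rho$ be a finite-dimensional representation of $\A$, and extend it to a unital completely positive map $\Phi$ on $\rC(X)$. Since $\A$ is commutative, there are a unit vector $\xi$ and a point $t\in X$ with $\rho(a)\xi=a(t)\xi$ for all $a\in\A$. The state $\langle\Phi(\cdot)\xi,\xi\rangle$ is a representing measure for the peak point $t$, so it is evaluation at $t$. By the Schwarz inequality,
\[
\|(\rho(a)-a(t))^*\xi\|^2\leq\langle\Phi(|a-a(t)|^2)\xi,\xi\rangle=0,\qquad a\in\A .
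\]
Thus $\bbC\xi$ reduces $\rho$, and by induction $\rho$ is a direct sum of point evaluations. Every RFD cover is therefore dominated by the envelope $\rC(X)$, and so equals it.

It remains to show that $\rC(X)$ is not the maximal cover. If it were, then it would be hereditary. Choose a non-zero functional $\langle\pi(\cdot)\xi,\eta\rangle$ on $\rC(X)$ that annihilates $\A$, where $\pi$ is a $*$-representation, and put $\M=\ol{\pi(\A)\xi}$. For $a\in\A$, both $\pi(a)$ and $\pi_\M(a)$ are normal, so
\[
\|P_\M\pi(a)^*\zeta\|=\|\pi(a)\zeta\|=\|\pi(a)^*\zeta\|,\qquad\zeta\in\M .
\]
Hence $\M$ is reducing and contains $\pi(\rC(X))\xi$. As $\eta\perp\M$, the functional is zero, which is a contradiction.
\end{proof}

Our arguments leave two questions open. The proof of Theorem \ref{t:K} does not construct an inverse morphism, so it gives no information on $K$-homology.

\begin{question}
Let $\cC$ be a hereditary cover of a separable operator algebra $\A$. Is the quotient map $\cmax(\A)\to\cC$ always an equivalence in $KK$-theory, or at least in $E$-theory?
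\end{question}

Theorem \ref{t:finite} describes the existence of a stably finite cover in terms of the ring $\A$ alone, whereas the hypothesis of Theorem \ref{t:qd} still refers to a cover.

\begin{question}
Is there an intrinsic description of the operator algebras whose maximal cover is quasidiagonal? Does this class contain every commutative operator algebra?
\end{question}

\begin{thebibliography}{99}

\bibitem{Agler} J. Agler, \emph{An abstract approach to model theory}, Surveys of some recent results in operator theory, Vol. II, Pitman Res. Notes Math. Ser. 192, Longman, 1988, 1--23.

\bibitem{Arv} W. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math. 123 (1969), 141--224.

\bibitem{AB} M. Atiyah and R. Bott, \emph{On the periodicity theorem for complex vector bundles}, Acta Math. 112 (1964), 229--247.

\bibitem{Bla} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

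\bibitem{Blech} D. P. Blecher, \emph{Modules over operator algebras, and the maximal C*-dilation}, J. Funct. Anal. 169 (1999), 251--288.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{Bost} J.-B. Bost, \emph{Principe d'Oka, K-th\'eorie et syst\`emes dynamiques non commutatifs}, Invent. Math. 101 (1990), 261--333.

\bibitem{BH} J. Bradd and N. Higson, \emph{Novodvorskii's theorem and the Oka principle}, arXiv:2010.09428.

\bibitem{Browder} A. Browder, \emph{Introduction to function algebras}, W. A. Benjamin, 1969.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CDO} R. Clou\^atre and A. Dor-On, \emph{Finite-dimensional approximations and semigroup coactions for operator algebras}, arXiv:2101.09776.

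\bibitem{CR} R. Clou\^atre and C. Ramsey, \emph{Residually finite-dimensional operator algebras}, J. Funct. Anal. 277 (2019), 2572--2616.

\bibitem{Cole} B. J. Cole, \emph{One-point parts and the peak point conjecture}, Ph.D. thesis, Yale University, 1968.

\bibitem{Dev} A. Devinatz, \emph{Toeplitz operators on $H^2$ spaces}, Trans. Amer. Math. Soc. 112 (1964), 304--317.

\bibitem{Grauert} H. Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958), 263--273.

\bibitem{Hamana} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. 15 (1979), 773--785.

\bibitem{Hartz} M. Hartz, \emph{Finite dimensional approximations in operator algebras}, arXiv:2211.15548.

\bibitem{Higman} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) 46 (1940), 231--248.

\bibitem{HR} A. Humeniuk and C. Ramsey, \emph{The lattice of C*-covers of an operator algebra}, Canad. J. Math.

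\bibitem{HRS} A. Humeniuk, C. Ramsey and M. Scherer, \emph{A C*-cover lattice dichotomy}, arXiv:2601.05088.

\bibitem{HRT} A. Humeniuk, C. Ramsey and I. Thompson, \emph{Couniversality for C*-algebras of residually finite-dimensional operator algebras}, arXiv:2507.11824.

\bibitem{KR} E. G. Katsoulis and C. Ramsey, \emph{Crossed products of operator algebras}, Mem. Amer. Math. Soc. 258 (2019), no. 1240.

\bibitem{NY} T. Nakazi and M. Yamada, \emph{Invertible Toeplitz operators and uniform algebras}, Acta Sci. Math. (Szeged) 59 (1994).

\bibitem{Nov} M. E. Novodvorskii, \emph{Certain homotopic invariants of the space of maximal ideals}, Mat. Zametki 1 (1967), 487--494.

\bibitem{Palais} R. S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.

\bibitem{Pimsner} M. V. Pimsner, \emph{A class of C*-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\bbZ$}, Free probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

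\bibitem{Sarason} D. Sarason, \emph{On spectral sets having connected complement}, Acta Sci. Math. (Szeged) 26 (1965), 289--299.

\bibitem{Thompson} I. Thompson, \emph{Maximal C*-covers and residual finite-dimensionality}, arXiv:2107.14275.

\bibitem{Voic} D. Voiculescu, \emph{A note on quasi-diagonal C*-algebras and homotopy}, Duke Math. J. 62 (1991), 267--271.

\bibitem{Widom} H. Widom, \emph{Inversion of Toeplitz matrices II}, Illinois J. Math. 4 (1960), 88--99.

\end{thebibliography}

\end{document}
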